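\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{{\rm Var}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\surv}{\mathfrak s}
\newcommand{\tabs}{t_{\rm abs}}
\allowdisplaybreaks

\title[SIP out of equilibrium]{Spectrum and relaxation of the symmetric inclusion process out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60J27, 82C22.}
\keywords{Spectral gap; non-equilibrium steady state; Poincar\'e inequality; symmetric inclusion process; Brownian energy process; cutoff}

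\begin{document}

\begin{abstract}
When the symmetric inclusion process (SIP) is driven by reservoirs at different densities, its steady state is non-reversible and in general not explicit. We determine the whole spectrum of the generator in $L^2$ of this steady state, for every graph and every interaction strength. The spectrum is discrete and independent of the densities, and its gap is that of one killed random walk. This answers a question left open by Kim and Sau. In the log-concave regime we prove estimates which are uniform in the graph and hold arbitrarily far from equilibrium. The steady state satisfies a Poincar\'e inequality with an explicit constant depending only on the largest reservoir density, and the variance of every observable decays at least like the survival probability of one walk. A two-particle refinement gives the sharp relaxation rate on boxes, uniformly in the volume. We also bound the total-variation window on every graph and deduce cutoff on boxes.
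\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In the \textit{symmetric inclusion process} (SIP), particles diffuse on the sites $x,y,\ldots\in V$ of a finite graph $G$ and attract one another. The open version of the model has three kinds of moves:
\begin{itemize}
\item every particle at $x$ moves to $y$ at rate $c_{xy}(\alpha_y+\eta_y)$;
\item every particle at $x$ is removed at rate $\omega_x(1+\theta_x)$;
\item a particle is added at $x$ at rate $\omega_x\theta_x(\alpha_x+\eta_x)$.
\end{itemize}
Here $\eta_x$ is the occupation number, $\alpha_x>0$ measures diffusivity, and $\omega_x$ and $\theta_x$ are the strength and the density of the reservoir at $x$. SIP and its diffusion counterpart, the Brownian energy process (BEP), are standard models of heat conduction \cite{GKR,CGGR}. When the densities differ, a current flows, and the steady state $\mu$ has long-range correlations \cite{FRS}. We ask how fast the system relaxes to $\mu$.

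\subsection{The one-particle identity out of equilibrium}
Aldous' identity \cite{CLR} says that the interchange process has the spectral gap of a single walk. Kim and Sau proved the same for the closed SIP when $\alpha_{\min}=\min_x\alpha_x\ge1$, the \textit{log-concave regime} \cite{KS1}. They then proved it for the open SIP with any $\alpha$, provided that $\theta$ is constant \cite{KS2}. The relevant one-particle quantity is the principal eigenvalue
\[
\gamma={\rm gap}_{\rm RW}(G,\alpha,\omega)
\]
of the walk killed at rate $\omega$. For non-constant $\theta$ they showed that the eigenvalues on polynomials do not change. They left open whether there is any other spectrum \cite[Remark 6.5]{KS2}. Density of polynomials does not decide this, because the generator is not self-adjoint and the configuration space is infinite.

Our first result (\textbf{Theorem \ref{th:spectrum}}) settles the question. For all $G,\alpha,\omega,\theta$, the semigroup $P_t$ is compact on $L^2(\mu)$, there is no other spectrum, and the gap equals $\gamma$.

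For the open exclusion process, whose state space is finite, the spectrum is studied in \cite{Salez,SS}. Caputo, Quattropani and Sau \cite{CQS} recently proved a two-particle identity for conservative stochastic exchange models and a one-particle identity for boundary-driven KMP models.

\subsection{Estimates uniform in the graph}
Without reversibility, the spectrum bounds the semigroup only up to a prefactor, and this prefactor may grow arbitrarily fast with the graph. So the spectrum alone gives no upper bound on the relaxation time of a large system. Our second result (\textbf{Theorem \ref{th:uniform}}) provides one. If $\alpha_{\min}\ge1$ and $\theta_-\le\theta_x\le\theta_+$, then on every graph
\begin{align}
\Var_\mu(f)&\le(1+2\theta_+)\sum_{x}\mu\big[\eta_x\,(f(\eta-\delta_x)-f(\eta))^2\big],\label{eq:intro1}\\
\Var_\mu(P_tf)&\le\frac{1+2\theta_+}{1+2\theta_-}\;\max_x\P_x[\text{one walk survives until time }t]\;\Var_\mu(f).\label{eq:intro2}
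\end{align}
No smallness of $\theta_+-\theta_-$ is needed. Both inequalities also hold along the evolution from local equilibrium, and this bounds the mixing window (\textbf{Corollary \ref{cor:window}}).

The closest earlier result known to us is Lu's logarithmic Sobolev inequality, uniform in the length, for boundary-driven weakly anharmonic chains \cite{Lu}. It is perturbative around a Gaussian steady state. For thermostatted Kac models, see \cite{Evans} for Wasserstein convergence to a non-equilibrium state, and \cite{BLV,Hauger} for the decay of entropy and information towards equilibrium.

\subsection{Two particles and the sharp rate}
The right-hand side of \eqref{eq:intro2} decays at rate $\gamma$, while the spectrum predicts $2\gamma$. Our third result (\textbf{Theorem \ref{th:two}}) replaces the survival probability of one particle by that of two. On boxes of $\mathbb Z^d$, this recovers the missing factor with constants independent of the volume (\textbf{Corollary \ref{cor:box}}):
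\[
e^{-\gamma t}\le\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}\le C_\eps\,e^{-(1-\eps)\gamma t}.
\]

\subsection{Organization of the paper}
Section \ref{sec:results} states the results and outlines the arguments. Sections \ref{sec:spectrum}, \ref{sec:uniform} and \ref{sec:two} prove the three theorems in turn. Section \ref{sec:ext} treats the BEP and says what remains open.

\section{Non-conservative SIP. Setting and main results}\label{sec:results}

\subsection{Model}
Let $G=(V,(c_{xy}))$ be a finite connected graph with $c_{xy}=c_{yx}\ge0$ and $c_{xx}=0$. Let $\alpha_x>0$ and $\omega_x,\theta_x\ge0$. We assume that
\[
\theta_*\coloneqq\max\{\theta_x:\omega_x>0\}
\]
is well defined and positive; otherwise the system is closed or empties out. On $\Xi=\mathbb N_0^V$, the generator is
\begin{multline*}
Lf(\eta)=L^{\rm bulk}f(\eta)+\sum_x\omega_x(1+\theta_x)\,\eta_x\big(f(\eta-\delta_x)-f(\eta)\big)\\
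+\sum_x\omega_x\theta_x(\alpha_x+\eta_x)\big(f(\eta+\delta_x)-f(\eta)\big),
\end{multline*}
where
\[
L^{\rm bulk}f(\eta)=\sum_{x,y}c_{xy}\,\eta_x(\alpha_y+\eta_y)\big(f(\eta-\delta_x+\delta_y)-f(\eta)\big).
\]
The process is irreducible and has a unique stationary law $\mu$; see \cite[Section 6.1]{KS2}. The total number $|\eta|$ of particles is dominated by a linear birth process, so Dynkin's formula applies to functions of polynomial growth. On $\Xi_k=\{|\eta|=k\}$, the operator $L^{\rm bulk}$ is reversible for
\[
w(\eta)=\prod_x\frac{(\alpha_x)_{\eta_x}}{\eta_x!},\qquad (a)_n=a(a+1)\cdots(a+n-1).
\]

The \textit{absorbing system} with $k$ particles has the sub-Markovian generator
\[
L_kg(\xi)=L^{\rm bulk}g(\xi)-(\omega\cdot\xi)\,g(\xi),\qquad\xi\in\Xi_k .
\]
Its spectrum is real and does not involve $\theta$, and $\gamma>0$ is the least eigenvalue of $-L_1$. We set
\[
u_t(\xi)=e^{tL_k}1(\xi),\qquad\surv_k(t)=\max_{\xi\in\Xi_k}u_t(\xi),\qquad\tabs=\max_x\int_0^\infty u_t(\delta_x)\,\dd t .
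\]
Thus $u_t(\xi)$ is the probability that no particle is killed by time $t$, and $\tabs$ is the largest mean lifetime of one walk. Each $\surv_k$ is submultiplicative. Markov's inequality and the spectral theorem give
\begin{equation}\label{eq:tabs}
\surv_1(t)\le e^{1-t/(e\tabs)},\qquad 1\le\gamma\,\tabs\le1+\tfrac12\log(|\alpha|/\alpha_{\min}),
\end{equation}
where $|\alpha|=\sum_x\alpha_x$. We write $\|\cdot\|_q$ for the operator norm on $L^q(\mu)$.

\subsection{The spectrum}
\begin{theorem}\label{th:spectrum}
For all $G,\alpha,\omega,\theta$, all $1<q<\infty$ and all $t>0$, the operator $P_t$ is compact on $L^q(\mu)$. Counting algebraic multiplicities, the spectrum of its generator is
\[
\{0\}\cup\bigcup_{k\ge1}{\rm spec}(L_k),
\]
and all generalized eigenfunctions are polynomials. The eigenvalue $-\gamma$ is simple and is the closest one to $0$. Moreover, for some $C=C(G,\alpha,\omega,\theta,q)$,
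\[
e^{-\gamma t}\le\|P_t-\mu\|_q\le Ce^{-\gamma t},\qquad t\ge0 .
\]
\end{theorem}

\subsection{Uniform estimates}
Given a profile $\varrho\in[0,\infty)^V$, let $\nu_\varrho$ be the product of negative binomial laws with shapes $\alpha_x$ and means $\alpha_x\varrho_x$. The choice $\varrho=0$ gives the empty configuration. Set $\mu_s=\nu_\varrho P_s$ and $\mu_\infty=\mu$. Fix numbers $\theta_\pm$ such that
\[
0\le\theta_-\le\theta_x,\varrho_x\le\theta_+\quad\text{for all }x,\qquad\text{and put}\quad K=\frac{1+2\theta_+}{1+2\theta_-}.
\]

\begin{theorem}\label{th:uniform}
Let $\alpha_{\min}\ge1$. For all $G$ and $\omega$, all $s\in[0,\infty]$ and all $t\ge0$,
\begin{align}
\Var_{\mu_s}(f)&\le(1+2\theta_+)\sum_x\mu_s\big[\eta_x\,(f(\eta-\delta_x)-f(\eta))^2\big],&&f\in L^2(\mu_s),\label{eq:PI}\\
\Var_{\mu_s}(P_tf)&\le K\,\surv_1(t)\,\Var_{\mu_{s+t}}(f),&&f\in L^2(\mu_{s+t}).\label{eq:decay}
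\end{align}
\end{theorem}

Taking $f=\eta_x$ in equilibrium shows that the constant in \eqref{eq:PI} cannot be less than $1+\theta_+$. By \eqref{eq:tabs} and \eqref{eq:decay}, the first time at which $\|P_t-\mu\|_2\le1/e$ lies between $1/\gamma$ and $e(3+\log K)\tabs$.

\begin{theorem}\label{th:two}
Let $\alpha_{\min}\ge1$ and $\theta_->0$. Suppose that $\surv_2(t)\le Ae^{-2\lambda t}$ for all $t\ge0$, where $0<\lambda\le\gamma$. Then
\[
\|P_t-\mu\|_2\le C(1+\lambda t)^Ce^{-\lambda t},\qquad t\ge0,
\]
where $C$ depends only on $A$, $\theta_-$ and $\theta_+$.
\end{theorem}

By the \textit{box of side $N$} we mean $V=\{1,\ldots,N-1\}^d$ with unit nearest-neighbor conductances, a constant $\alpha\ge1$, and $\omega_x=\alpha\mathbf 1\{x_1\in\{1,N-1\}\}$. The densities $\theta_x$ are arbitrary in a fixed compact interval $I\subset(0,\infty)$. For $N\ge3$ we have $\gamma=2\alpha(1-\cos\frac\pi N)$ and $\tabs\asymp N^2$.

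\begin{corollary}\label{cor:box}
For every $\eps\in(0,1)$ there is $C=C(\eps,d,\alpha,I)$ such that, on all boxes of side $N\ge C$,
\[
e^{-\gamma t}\le\|P_t-\mu\|_2\le Ce^{-(1-\eps)\gamma t},\qquad t\ge0 .
\]
\end{corollary}

\begin{corollary}\label{cor:window}
Let $\alpha_{\min}\ge1$ and $t_{\rm mix}(\eps)=\inf\{t:\|\mu_t-\mu\|_{\rm TV}\le\eps\}$. On every graph,
\[
t_{\rm mix}(\eps)-t_{\rm mix}(1-\eps)\le e\,\tabs\log(eK/\eps^3),\qquad0<\eps<1/2 .
\]
On boxes, the process started from the empty configuration exhibits cutoff, with a window $O(N^2)$.
\end{corollary}

\subsection{Proofs outline}
Once compactness is known, Theorem \ref{th:spectrum} follows from the density of polynomials, as for non-symmetric Ornstein--Uhlenbeck operators \cite{MPP}. For compactness, we find the exact exponential order of $\mu(\eta)$. It shows that the transitions which lose a fixed fraction of the particles form a Hilbert--Schmidt kernel. We then prove that, from a large configuration, all other transitions are unlikely.

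For Theorem \ref{th:uniform}, we view the particles as a Poisson sample of the BEP, which splits the variance in two. The Poisson part is a sum of squares of derivatives of all orders. The part of order $k$ decays like $\surv_k(t)$ (Proposition \ref{pr:hierarchy}); this is a commutation estimate in the spirit of Bakry and \'Emery \cite{BGL}. The BEP part is controlled by a Poincar\'e inequality which every edge and every reservoir preserves, with the same constant (Proposition \ref{pr:PI}).

For Theorem \ref{th:two}, we show that the derivatives of order at least two control the distance to affine functions. On affine functions the dynamics is explicit.

\section{Proof of Theorem \ref{th:spectrum}}\label{sec:spectrum}
In this section $\alpha$ is arbitrary, and constants $c,C>0$ may depend on $G,\alpha,\omega,\theta$. Fix a site $x_*$ with $\omega_*\coloneqq\omega_{x_*}>0$ and $\theta_{x_*}=\theta_*$. Put $p=\theta_*/(1+\theta_*)$.

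\subsection{Polynomials and the absorbing system}
The functions
\[
e_\xi(\eta)=\prod_x\frac{\eta_x(\eta_x-1)\cdots(\eta_x-\xi_x+1)}{(\alpha_x)_{\xi_x}},\qquad|\xi|\le k,
\]
form a basis of the polynomials of degree at most $k$. The classical duality \cite{CGGR,FRS} reads
\begin{equation}\label{eq:duality}
Le_\xi(\eta)=\big(L_ke_{\,\cdot\,}(\eta)\big)(\xi)+\sum_x\omega_x\theta_x\,\xi_x\,e_{\xi-\delta_x}(\eta),\qquad\xi\in\Xi_k .
\end{equation}
For $b\ge\theta_*$, the function $\xi\mapsto b^{|\xi|}$ is a supersolution of \eqref{eq:duality}. So the bounds $\E\,e_\xi(\eta_t)\le b^{|\xi|}$ hold at all times if they hold at time $0$. They imply
\begin{equation}\label{eq:expmom}
\E\,(1+z)^{|\eta_t|}=\sum_\xi z^{|\xi|}w(\xi)\,\E\,e_\xi(\eta_t)\le(1-bz)^{-|\alpha|},\qquad0\le z<1/b .
\end{equation}
Since $\nu_\varrho(e_\xi)=\prod_x\varrho_x^{\xi_x}$, every $\mu_s$ has an exponential moment. Starting from the empty configuration and using Fatou's lemma, we see that $\mu$ satisfies \eqref{eq:expmom} with $b=\theta_*$. Hence
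\begin{equation}\label{eq:upper}
\mu(\Xi_k)\le p^ke^{o(k)}.
\end{equation}
We recall that polynomials are dense in $L^q$, $q<\infty$, of any finite measure with an exponential moment.

The next lemma slightly refines \cite[Theorem 6.1]{KS2}.

\begin{lemma}\label{lem:absorbing}
For $k\ge2$, we have $\surv_k\le\surv_{k-1}$, and all eigenvalues of $-L_k$ are strictly larger than $\gamma$.
\end{lemma}
\begin{proof}
The operator $\mathfrak ag(\xi)=\sum_x\xi_xg(\xi-\delta_x)$ commutes with $L^{\rm bulk}$ \cite[Section 3.1]{KS2}. Hence $L_k\mathfrak ag\le\mathfrak aL_{k-1}g$ for $g\ge0$. The maximum principle gives $u_t\le k^{-1}\mathfrak au_t$ on $\Xi_k$, which proves the first claim.

Let $\phi>0$ satisfy $L_1\phi=-\gamma\phi$, and put $\Phi(\xi)=\phi\cdot\xi$. Then
\[
L_k\Phi(\xi)=-\gamma\Phi(\xi)-\sum_x\xi_x\phi_x\,(\omega\cdot\xi-\omega_x).
\]
The last sum is non-negative, and it is positive at $\xi=k\delta_{x_*}$. Pairing with the positive principal eigenfunction of $L_k$ in $\ell^2(w)$ proves the second claim.
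\end{proof}

\subsection{The steady state at infinity}
We first show that $\mu$ is constant on $\Xi_k$ on the exponential scale. The proof adapts Moser's logarithmic estimate.

\begin{lemma}\label{lem:harnack}
We have $\max_{\eta,\eta'\in\Xi_k}\log\big(\mu(\eta)/\mu(\eta')\big)=o(k)$.
\end{lemma}
\begin{proof}
Let $h=\mu/w$ on $\Xi_k$. The oscillation of $\log w$ on $\Xi_k$ is $O(\log k)$, so it suffices to treat $h$. Write the balance equation for $\mu$ at $\eta\in\Xi_k$ and discard the inflow from $\Xi_{k\pm1}$. Reservoir rates are at most $Ck$, so reversibility of $w$ gives
\begin{equation}\label{eq:super}
L^{\rm bulk}h\le Ck\,h .
\end{equation}
All positive bulk rates lie in $[c,Ck^2]$. Thus \eqref{eq:super} shows that one jump changes $\log h$ by at most $C\log k$.

Put $R=\lfloor k^{9/10}\rfloor$, and call $\eta\in\Xi_k$ \emph{deep} if $\min_x\eta_x\ge4R$. For deep $\eta$, let $B_r(\eta)$ be the $\ell^\infty$-ball of radius $r$ in $\Xi_k$. On $B_{3R}(\eta)$, the weight $w$ varies by a bounded factor and the positive rates are at least $cR^2$. Choose $0\le\chi\le1$ equal to $1$ on $B_{R+1}(\eta)$, vanishing outside $B_{2R}(\eta)$, and with slope at most $2/R$. Let $\kappa$ denote the conductances, that is, $w$ times the jump rates. Summation by parts gives
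\[
-\sum w\chi^2\,\frac{L^{\rm bulk}h}{h}=\sum_{\rm edges}\kappa\Big[(\chi-\chi')^2-\big(\chi\sqrt{h'/h}-\chi'\sqrt{h/h'}\big)^2\Big],
\]
where primes mark the other endpoint of an edge of $\Xi_k$. Use \eqref{eq:super} and $(\sqrt a-1/\sqrt a)^2\ge(\log a)^2$. For every edge $xy$ of $G$, we obtain
\[
\frac1{|B_R(\eta)|}\sum_{\sigma\in B_R(\eta)}\Big(\log\frac{h(\sigma-\delta_x+\delta_y)}{h(\sigma)}\Big)^2\le C\,\frac{k^2/R^2+k}{R^2}\le\frac{Ck}{R^2}.
\]
So the average of $\log h$ over $B_R(\eta)$ changes by at most $C\sqrt k/R$ when the center $\eta$ makes one jump.

Any two deep configurations are joined by at most $Ck$ jumps through deep configurations. Every configuration is within $CR$ jumps of a deep one, and every point of $B_R(\eta)$ is within $CR$ jumps of $\eta$. Therefore the oscillation of $\log h$ is at most $Ck^{3/2}/R+CR\log k=o(k)$.
\end{proof}

\begin{proposition}\label{pr:tail}
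We have $\mu(\eta)=p^{|\eta|}e^{o(|\eta|)}$ as $|\eta|\to\infty$.
\end{proposition}
\begin{proof}
By \eqref{eq:upper} and Lemma \ref{lem:harnack}, it suffices to bound $m_k\coloneqq\mu(k\delta_{x_*})$ from below. Fix a small $\eps>0$. The constants $c,C$ below do not depend on it.

Start from $k\delta_{x_*}$. Let $\mathbb Q$ be the law of the process in which the factors $\theta_*$ and $1+\theta_*$ are exchanged in the reservoir at $x_*$. Let $J$ be the number of creations minus the number of removals at $x_*$ during $[0,\eps]$. On this time interval,
\[
\frac{\dd\P}{\dd\mathbb Q}=p^J\,e^{\omega_*\alpha_{x_*}\eps}\ge p^J .
\]

Under $\mathbb Q$, the drift of each $\eta_x$ is affine in $\eta$. Hence, for $s\le1$, the mean number of particles outside $x_*$ at time $s$ is at most $Csk$, and so is the mean number of reservoir events up to time $s$. It follows that $\E^{\mathbb Q}|\eta_{x_*}(s)-k|\le Csk$. The drift of $J$ is $\omega_*\eta_{x_*}+O(1)$, and its martingale part has variance $O(k)$. The other reservoirs act on average at most $C(\eps^2k+1)$ times. Thus, for large $k$, with $\mathbb Q$-probability at least $1/2$, both $J$ and $|\eta_\eps|-k$ are within $C\eps^2k$ of $\omega_*\eps k$.

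By stationarity, there is therefore $k'>k$ with $|k'-k-\omega_*\eps k|\le C\eps^2k$ and
\[
\mu(\Xi_{k'})\ge(Ck)^{-1}\,m_k\,p^{\,\omega_*\eps k+C\eps^2k}.
\]
By Lemma \ref{lem:harnack}, we get $m_{k'}\ge m_k\,p^{(1+C\eps)(k'-k)}$ for all large $k$. Iteration yields a sequence $k_i\uparrow\infty$ with $k_{i+1}\le(1+C\eps)k_i$ and $m_{k_i}\ge m_{k_0}\,p^{(1+C\eps)k_i}$.

Finally, the total jump rate out of $k\delta_{x_*}$ is at most $Ck$. The balance equation at this configuration gives $m_k\ge c\,m_{k+1}$, which covers the values of $k$ between $k_i$ and $k_{i+1}$. Hence $\liminf k^{-1}\log m_k\ge\log p-C\eps$. Let $\eps\to0$.
\end{proof}

\subsection{Large configurations lose mass}
\begin{lemma}\label{lem:loss}
For every $t>0$,
\[
\lim_{\delta\to0}\ \limsup_{k\to\infty}\ \max_{\eta\in\Xi_k}\P_\eta\big[\,|\eta_t|>(1-\delta)k\,\big]=0 .
\]
\end{lemma}
\begin{proof}
Here constants may depend on $t$. For $s\le t$, we have $\E|\eta_s|\le Ck$ and
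\begin{equation}\label{eq:mass}
|\eta_s|=k-\int_0^s\omega\cdot\eta_r\,\dd r+O(1)+M_s,
\end{equation}
where $M$ is a martingale with $\E M_t^2\le Ck$.

We first show that a crowded site rarely has an almost empty neighbor. Let $\delta<1/2$ and $\ell=\log(1/\delta)$. Let $\psi(v)$ equal $1$ on $[0,\delta]$, $\log(1/v)/\ell$ on $[\delta,1]$, and $0$ on $[1,\infty)$. Put $\psi_n=\psi(n/k)$ and $g(n)=\sum_{i<n}\psi_i$. For large $k$ and all $n\ge1$,
\[
0\le g(n)\le Ck/\ell,\qquad n\psi_{n-1}\le Ck/\ell,\qquad n(\psi_{n-1}-\psi_n)\le2/\ell .
\]
Fix an edge $xy$ and write $n=\eta_y$. Then
\begin{align*}
L\,g(\eta_y)&\ge\sum_zc_{zy}\big[\eta_z(\alpha_y+n)\psi_n-n(\alpha_z+\eta_z)\psi_{n-1}\big]-Cn\psi_{n-1}\\
&\ge c_{xy}\alpha_y\,\eta_x\mathbf 1\{\eta_y<\delta k\}-C(|\eta|+k)/\ell .
\end{align*}
By Dynkin's formula, the mean time spent in $\{\eta_x\ge\delta'k,\ \eta_y<\delta k\}$ during $[0,t]$ is at most $C/(\delta'\ell)$, for any $\delta'>0$.

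Given $\eps>0$, choose $1/(2|V|)=\delta_0\ge\delta_1\ge\dots\ge\delta_{|V|}$ so that this bound is at most $\eps$ for each pair $(\delta',\delta)=(\delta_i,\delta_{i+1})$. Suppose that $|\eta|\ge k/2$ and $\eta_{x_*}<\delta_{|V|}k$. Follow a shortest path from a most occupied site to $x_*$. It contains an edge $xy$ with $\eta_x\ge\delta_ik$ and $\eta_y<\delta_{i+1}k$, for some $i$. So the mean time spent in such configurations is at most $C\eps$.

With probability at least $1-C\eps-o(1)$, this time is at most $t/2$ and $\sup_{s\le t}|M_s|\le k^{2/3}$. On this event, either $|\eta_s|<k/2$ for some $s\le t$, or $\int_0^t\omega\cdot\eta_s\,\dd s\ge\omega_*\delta_{|V|}kt/2$. In both cases \eqref{eq:mass} gives $|\eta_t|\le(1-c\,\delta_{|V|})k$ for large $k$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{th:spectrum}]
Fix $t,\eps>0$. By Lemma \ref{lem:loss}, there are $\delta>0$ and $k_0$ such that $\P_\eta[|\eta_t|>(1-\delta)|\eta|]\le\eps$ whenever $|\eta|>k_0$. Split the kernel $P_t(\eta,\eta')$ as $T_0+T_1+T_2$. Here $T_0$ contains the entries with $|\eta|\le k_0$, and $T_1$ contains those with $|\eta|>k_0$ and $|\eta'|\le(1-\delta)|\eta|$.

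The operator $T_0$ has finite rank. By Proposition \ref{pr:tail}, the squared Hilbert--Schmidt norm of $T_1$ on $L^2(\mu)$ is
\[
\sum_{\eta,\eta'}\frac{\mu(\eta)}{\mu(\eta')}\,T_1(\eta,\eta')^2\le\sum_kp^{\delta k}e^{o(k)}<\infty .
\]
The operator $T_2$ has norm at most $1$ on $L^1(\mu)$ and at most $\eps$ on $L^\infty$, so $\|T_2\|_2\le\sqrt\eps$. Thus $P_t$ is a norm limit of compact operators on $L^2(\mu)$. It is bounded on $L^1(\mu)$ and $L^\infty$, so it is compact on every $L^q(\mu)$, $1<q<\infty$, by Krasnosel'skii's interpolation theorem.

The generator therefore has compact resolvent, and each of its Riesz projections has finite rank. Such a projection preserves the polynomials of degree at most $k$, for every $k$. Since polynomials are dense, its range consists of polynomials. By \eqref{eq:duality}, $L$ is block triangular on polynomials, and its diagonal blocks are $0$ and the transposes of the $L_k$. This identifies the spectrum with its multiplicities.

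By Lemma \ref{lem:absorbing} and the Perron--Frobenius theorem, $0$ and $-\gamma$ are simple and all other eigenvalues are smaller. For compact semigroups the growth bound equals the spectral bound \cite[Section IV.3]{EN}. Applying this on the spectral complement of $\{0,-\gamma\}$ gives the upper bound on $\|P_t-\mu\|_q$. The eigenfunction of $-\gamma$ gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{th:uniform}}\label{sec:uniform}
From now on, $\alpha_{\min}\ge1$.

\subsection{Poisson representation}
For $\zeta\in[0,\infty)^V$, let $\Lambda f(\zeta)$ be the mean of $f$ under independent Poisson variables with means $\zeta_x$. The map $f\mapsto F=\Lambda f$ is a bijection between polynomials. The identity $\Lambda(\eta_xf)=\zeta_x(1+\partial_x)\Lambda f$ gives the well-known intertwining $\Lambda L=\cL^\theta\Lambda$ with the BEP generator
\[
\cL^\theta=\sum_{\{x,y\}}c_{xy}\,\cL_{xy}+\sum_x\omega_x\,(\theta_x\Delta_x-\zeta_x\partial_x),
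\]
where
\[
\cL_{xy}=\zeta_x\zeta_y(\partial_x-\partial_y)^2+(\alpha_x\zeta_y-\alpha_y\zeta_x)(\partial_x-\partial_y),\qquad\Delta_x=\zeta_x\partial_x^2+\alpha_x\partial_x .
\]
Let $\cP_t^\theta=e^{t\cL^\theta}$, acting on polynomials. Each edge term and each reservoir term generates a diffusion and does not raise degrees. By Trotter's formula in finite dimension, $\cP^\theta_t$ preserves non-negativity on $[0,\infty)^V$.

Let $\Delta=\sum_x\Delta_x$ and $H_r=e^{r\Delta}$. This is a product of squared Bessel semigroups. For $r>0$, its kernel samples $n_x\sim{\rm Poisson}(\zeta_x/r)$ and then a Gamma variable of shape $\alpha_x+n_x$ and scale $r$, independently over $x$. We claim that
\begin{equation}\label{eq:shift}
H_r\,\cP_t^\theta=\cP_t^{\theta-r}H_r .
\end{equation}
Indeed, $\Delta_x\zeta_x\partial_x=(\zeta_x\partial_x+1)\Delta_x$, which takes care of the reservoirs. Moreover $\Delta$ commutes with $\cL_{xy}$. To see this, put $E=\zeta_x\partial_x+\zeta_y\partial_y$ and $\Delta'=\Delta_x+\Delta_y$, and note that
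\[
\cL_{xy}=(\zeta_x+\zeta_y)\Delta'-E(E+\alpha_x+\alpha_y-1),
\]
while $[\Delta',\zeta_x+\zeta_y]=2E+\alpha_x+\alpha_y$ and $\Delta'E=(E+1)\Delta'$.

Let $\mathfrak g_\varrho$ be the product of Gamma laws with shapes $\alpha_x$ and scales $\varrho_x$. Then $\mathfrak g_\varrho\Lambda=\nu_\varrho$ and $\mathfrak g_\varrho H_r=\mathfrak g_{\varrho+r}$. For $0\le r\le\theta_-$, define positive linear functionals on polynomials by
\[
\rho_s^{\,r}=\mathfrak g_{\varrho-r}\,\cP_s^{\theta-r},\qquad\rho_s=\rho_s^{\,0}.
\]
By \eqref{eq:shift},
\begin{equation}\label{eq:layers}
\mu_s(f)=\rho_s(\Lambda f),\qquad\rho_s^{\,r}=\rho_s^{\,r'}H_{r'-r}\quad\text{for }r\le r'.
\end{equation}

Finally, in multi-index notation, put
\[
W_k(F)=\sum_{\xi\in\Xi_k}\frac{\zeta^\xi}{\xi!}\,(\partial^\xi F)^2,\qquad\Gamma(F)=W_1(F)=\sum_x\zeta_x(\partial_xF)^2 .
\]
Parseval's identity for Charlier polynomials reads
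\begin{equation}\label{eq:charlier}
\Lambda(f^2)-(\Lambda f)^2=\sum_{k\ge1}W_k(\Lambda f).
\end{equation}

\subsection{Derivatives of all orders}
\begin{proposition}\label{pr:hierarchy}
For all $\theta\ge0$, $k\ge1$, $t\ge0$ and all polynomials $F$, on $[0,\infty)^V$,
\[
W_k(\cP^\theta_tF)\le\surv_k(t)\,\cP^\theta_tW_k(F),\qquad W_k(H_tF)\le H_tW_k(F).
\]
\end{proposition}
\begin{proof}
Write $m_\xi=\zeta^\xi/\xi!$ and $F_\xi=\partial^\xi F$. All sums run over $\xi\in\Xi_k$. We show that, for every $u:\Xi_k\to(0,\infty)$, the polynomial
\begin{equation}\label{eq:R}
\mathcal R=\cL^\theta\Big(\sum\frac{m_\xi F_\xi^2}{u(\xi)}\Big)-2\sum\frac{m_\xi F_\xi\,\partial^\xi\cL^\theta F}{u(\xi)}+\sum\frac{m_\xi F_\xi^2}{u(\xi)^2}\,L_ku(\xi)
\end{equation}
is non-negative. Granting this, the function
\[
s\longmapsto\cP^\theta_{t-s}\Big(\sum\frac{m_\xi\,(\partial^\xi\cP^\theta_sF)^2}{u_s(\xi)}\Big)
\]
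is non-increasing on $[0,t]$. Since $u_0=1$ and $u_t\le\surv_k(t)$, the first claim follows. By linearity, we may treat edges and reservoirs separately in \eqref{eq:R}. By continuity, we may assume $\zeta>0$.

\smallskip\noindent\emph{A reservoir at $x$.} Let $a=\xi_x$ and $G_\xi=\partial_xF_\xi$. The operator $-\zeta_x\partial_x$ contributes $\sum a\,m_\xi F_\xi^2/u(\xi)$, which cancels the contribution of the killing term of $L_k$. Since $\partial^\xi\Delta_xF=\Delta_xF_\xi+aG_\xi$, the operator $\Delta_x$ contributes
\[
\sum\frac{m_\xi}{u(\xi)}\Big[2\zeta_xG_\xi^2+2aF_\xi G_\xi+a(a-1+\alpha_x)\frac{F_\xi^2}{\zeta_x}\Big].
\]
This is non-negative, because $a(a-1+\alpha_x)\ge a^2$. With $u=1$, it also proves the second claim.

\smallskip\noindent\emph{An edge $xy$.} Put $a=\xi_x$, $b=\xi_y$, $z=\zeta_y/\zeta_x$ and $G_\xi=(\partial_x-\partial_y)F_\xi$. We drop the index $\xi$. The subscripts $+$ and $-$ mean evaluation at $\xi-\delta_x+\delta_y$ and at $\xi+\delta_x-\delta_y$; when such a configuration does not exist, its coefficient below vanishes. Set
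\[
p=a(\alpha_y+b),\quad q=b(\alpha_x+a),\quad p'=a(a-1+\alpha_x)z,\quad q'=b(b-1+\alpha_y)/z .
\]
Leibniz's rule gives
\begin{align*}
\partial^\xi\cL_{xy}F&=\cL_{xy}F_\xi+p(F_+-F)+q(F_--F)+a\zeta_y(G-G_+)-b\zeta_x(G-G_-),\\
\frac{\cL_{xy}(mF^2)}{m}&=2F\cL_{xy}F_\xi+2\zeta_x\zeta_yG^2+4(a\zeta_y-b\zeta_x)FG+(p'+q'-p-q)F^2 .
\end{align*}
The edge term of $L_ku$ is $p(u_+-u)+q(u_--u)$. With $\varphi=F/u$, the contribution of the edge to \eqref{eq:R} is therefore $c_{xy}$ times
\begin{multline*}
\sum m\Big\{\frac{2\zeta_x\zeta_yG^2}{u}+2\varphi\big[a\zeta_y(G+G_+)-b\zeta_x(G+G_-)\big]+(p'+q')u\varphi^2\\
+p\,u_+(\varphi^2-2\varphi\varphi_+)+q\,u_-(\varphi^2-2\varphi\varphi_-)\Big\}.
\end{multline*}
Now shift $\xi$ in the terms containing $G_\pm$ or $u_\pm$. We use $ma\zeta_y=(mb\zeta_x)_+$ and $mp=(mq')_+$, and the same identities with $x$ and $y$ exchanged. The sum becomes
\begin{multline*}
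\sum m\Big\{\frac{2\zeta_x\zeta_yG^2}{u}+2G\big[a\zeta_y(\varphi-\varphi_+)-b\zeta_x(\varphi-\varphi_-)\big]\\
+u\,p'(\varphi-\varphi_+)^2+u\,q'(\varphi-\varphi_-)^2\Big\}.
\end{multline*}
Put $X=\sqrt z\,(\varphi-\varphi_+)$, $Y=(\varphi-\varphi_-)/\sqrt z$ and $Z=\sqrt{\zeta_x\zeta_y}\,G/u$. The sum equals
\[
\sum m\,u\,\Big\{(Z+aX)^2+(Z-bY)^2+(\alpha_x-1)\,aX^2+(\alpha_y-1)\,bY^2\Big\}\ge0 .\qedhere
\]
\end{proof}

\subsection{A Poincar\'e inequality preserved by the dynamics}
\begin{proposition}\label{pr:PI}
Suppose that $0\le\theta_x,\varrho_x\le b$ for all $x$, and let $\rho=\mathfrak g_\varrho\cP^\theta_s$. For all polynomials $F$ and all $x\in V$,
\begin{align}
\rho(F^2)-\rho(F)^2&\le2b\,\rho(\Gamma F),\label{eq:PIBEP}\\
\rho(\zeta_xF^2)&\le2b\,\alpha_x\,\rho(F^2)+4b\,\rho(\zeta_x\Gamma F).\label{eq:weighted}
\end{align}
\end{proposition}
\begin{proof}
By continuity in $\varrho$ and $b$, we may assume $\varrho>0$. We use the coordinates $r_x=\sqrt{\zeta_x}$ on $(0,\infty)^V$, in which $\Gamma F=\frac14|\nabla F|^2$. Call a probability measure $\pi$ \emph{admissible} if it has all moments, if $\pi(\zeta_x)\le b\alpha_x$ for all $x$, and if
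\begin{equation}\label{eq:adm}
\Var_\pi(F)\le\tfrac b2\,\pi(|\nabla F|^2)
\end{equation}
for all $C^1$ functions $F$ with bounded gradient. By truncation, \eqref{eq:adm} then holds for polynomials in $r$.

Under $\mathfrak g_\varrho$, the $r_x$ are independent, with densities proportional to $r^{2\alpha_x-1}e^{-r^2/\varrho_x}$. Minus the logarithm of such a density has second derivative at least $2/b$. So $\mathfrak g_\varrho$ is admissible, by the Brascamp--Lieb inequality. We now show that running a single edge or a single reservoir for a time $t$ preserves admissibility. The bounds on the means are preserved, since each $\pi(\zeta_x)/\alpha_x$ is replaced by a convex combination of numbers which are at most $b$.

\smallskip\noindent\emph{An edge $xy$.} Write $(r_x,r_y)=(R\cos\vartheta,R\sin\vartheta)$ and $a=\alpha_x+\alpha_y$. Under $\cL_{xy}$ only the angle moves, according to
\[
\dd\vartheta=\tfrac1{\sqrt2}\,\dd B-\tfrac14U'(\vartheta)\,\dd t,\qquad U=-(2\alpha_x-1)\log\cos\vartheta-(2\alpha_y-1)\log\sin\vartheta .
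\]
Since $\alpha_{\min}\ge1$, the endpoints $0$ and $\pi/2$ are never reached, and
\[
U''=2a-2+(2\alpha_x-1)\tan^2\vartheta+(2\alpha_y-1)\cot^2\vartheta\ge2a .
\]
By monotonicity in the starting point, solutions exist almost surely for all starting points at once. They define a random $C^1$ map $\Psi$ of $(0,\infty)^V$ into itself. The noise is additive, so linearizing the equation gives
\begin{equation}\label{eq:flow}
0<\frac{\partial\vartheta_t}{\partial\vartheta_0}\le e^{-at/2},\qquad0<D_s\vartheta_t\le\tfrac1{\sqrt2}\,e^{-a(t-s)/2},
\end{equation}
where $D_s$ is the Malliavin derivative.

Let $\pi$ be admissible, let $\pi'$ be the law at time $t$, and put $S=\pi'[(\partial_\vartheta F/R)^2]$. Conditioning on $B$, we have
\[
\Var_{\pi'}(F)=\E\,\Var_\pi(F\circ\Psi)+\Var\big(\pi(F\circ\Psi)\big).
\]
By \eqref{eq:adm} and the first bound in \eqref{eq:flow},
\[
\E\,\Var_\pi(F\circ\Psi)\le\tfrac b2\,\pi'(|\nabla F|^2)-\tfrac b2\,(1-e^{-at})\,S .
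\]
The functional $\pi(F\circ\Psi)$ of $B$ is Lipschitz along Cameron--Martin directions. We apply the Gaussian Poincar\'e inequality, then the second bound in \eqref{eq:flow}, and then the Cauchy--Schwarz inequality under $\pi$:
\[
\Var\big(\pi(F\circ\Psi)\big)\le\E\int_0^t\pi\big[(\partial_\vartheta F\circ\Psi)\,D_s\vartheta_t\big]^2\dd s\le\frac{1-e^{-at}}{2a}\,\pi(R^2)\,S .
\]
As $\pi(R^2)\le ba$, the last two displays add up to \eqref{eq:adm} for $\pi'$.

\smallskip\noindent\emph{A reservoir at $x$.} Now only $r_x$ moves, according to
\[
\dd r=\sqrt{\theta_x/2}\;\dd B+\Big(\frac{\theta_x(2\alpha_x-1)}{4r}-\frac r2\Big)\dd t .
\]
It never reaches $0$, and the drift has derivative at most $-1/2$. Repeat the argument with $S=\pi'[(\partial F/\partial r_x)^2]$. The contraction gains $\frac b2(1-e^{-t})S$, and the noise costs at most $\frac{\theta_x}2(1-e^{-t})S$. Since $\theta_x\le b$, the law $\pi'$ is again admissible.

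\smallskip
By Trotter's formula, $\rho$ is a limit, on polynomials, of admissible laws. This proves \eqref{eq:PIBEP}. For \eqref{eq:weighted}, apply \eqref{eq:adm} to $r_xF$. Use $\Gamma(r_xF)\le2\zeta_x\Gamma F+F^2/2$, the bound $\pi(r_xF)^2\le b\alpha_x\pi(F^2)$ and $\alpha_x\ge1$, and pass to the limit.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{th:uniform}]
Suppose first that $s<\infty$ and that $f$ is a polynomial. Let $F=\Lambda f$. By \eqref{eq:layers}, \eqref{eq:charlier} and \eqref{eq:PIBEP},
\begin{equation}\label{eq:sandwich}
\sum_{k\ge1}\rho_s(W_kF)\le\Var_{\mu_s}(f)\le\sum_{k\ge1}\rho_s(W_kF)+2\theta_+\,\rho_s(W_1F).
\end{equation}
Applying \eqref{eq:charlier} to $f(\cdot+\delta_x)-f$, whose image under $\Lambda$ is $\partial_xF$, we find
\[
\sum_{k\ge1}k\,W_kF=\Lambda\Big(\sum_x\eta_x\,(f(\eta-\delta_x)-f(\eta))^2\Big).
\]
This proves \eqref{eq:PI}.

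For \eqref{eq:decay}, define
\[
D_s^{\,r}(F)=\rho_s^{\,r}\big(\Gamma(H_rF)\big),\qquad\cV_s(F)=\sum_{k\ge1}\rho_s(W_kF)+2\int_0^{\theta_-}D_s^{\,r}(F)\,\dd r .
\]
We have $\Delta(F^2)-2F\Delta F=2\Gamma F$. Together with \eqref{eq:layers} and \eqref{eq:charlier}, this gives
\[
\Var_{\mu_s}(f)=\cV_s(F)+\Var_{\rho_s^{\theta_-}}(H_{\theta_-}F).
\]
By Proposition \ref{pr:PI} with $b=\theta_+-\theta_-$, the last term is at most $2(\theta_+-\theta_-)D_s^{\theta_-}(F)$. By Proposition \ref{pr:hierarchy}, $D_s^{\,r}(F)$ is non-increasing in $r$. Since $D_s^{\,0}(F)=\rho_s(W_1F)$, it follows that $\cV_s(F)\ge(1+2\theta_-)D_s^{\theta_-}(F)$. Hence
\[
\cV_s(F)\le\Var_{\mu_s}(f)\le K\,\cV_s(F).
\]
On the other hand, Proposition \ref{pr:hierarchy}, Lemma \ref{lem:absorbing} and \eqref{eq:shift} give, term by term,
\[
\cV_s(\cP_t^\theta F)\le\surv_1(t)\,\cV_{s+t}(F).
\]
Since $\Lambda P_tf=\cP_t^\theta F$, the last two displays prove \eqref{eq:decay}.

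By \eqref{eq:duality}, $\mu_s\to\mu$ on polynomials, which gives the case $s=\infty$. Inequality \eqref{eq:decay} extends by density, because $P_t:L^2(\mu_{s+t})\to L^2(\mu_s)$ is a contraction. To extend \eqref{eq:PI}, approximate a bounded $f$ by polynomials in $L^2$ of the measure
\[
(1+|\eta|)\Big(\mu_s(\eta)+\sum_x\mu_s(\eta+\delta_x)\Big),
\]
which has an exponential moment. A general $f$ is handled by truncation.
\end{proof}

\section{Proofs of Theorem \ref{th:two} and of the corollaries}\label{sec:two}

\subsection{Distance to affine functions}
Let $\rho=\lim_{s\to\infty}\rho_s$, so that $\rho(\Lambda f)=\mu(f)$ and $\rho\,\cP^\theta_t=\rho$. The functional $\rho$ satisfies \eqref{eq:PIBEP} and \eqref{eq:weighted} with $b=\theta_+$, as well as \eqref{eq:sandwich}. In this subsection and the next, $\theta_->0$ and $C$ depends only on $\theta_\pm$.

\begin{lemma}\label{lem:second}
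For every polynomial $f$ there is a linear function $\ell$ such that
\[
\Var_\mu(f-\ell)\le C\sum_{k\ge2}\rho\big(W_k(\Lambda f)\big).
\]
\end{lemma}
\begin{proof}
Let $F=\Lambda f$. Subtracting a linear function from $f$ does not change the right-hand side, so we may assume that $\rho(\partial_xF)=0$ for all $x$. By \eqref{eq:sandwich}, it suffices to bound $\rho(W_1F)$. Put $Q_x=\Gamma(\partial_xF)$. Applying \eqref{eq:weighted} and then \eqref{eq:PIBEP} to $\partial_xF$ gives
\begin{equation}\label{eq:a}
\rho\big(\zeta_x(\partial_xF)^2\big)\le4\theta_+^2\,\alpha_x\,\rho(Q_x)+4\theta_+\,\rho(\zeta_xQ_x).
\end{equation}

The first term on the right lacks a factor $\zeta_x$, which we now restore. Under a Gamma law of shape $\alpha_x+n$ and scale $\theta_-$, integration by parts gives $\E[(\alpha_x+n)Q+\zeta Q']=\E[\zeta Q]/\theta_-$. Recall that $\rho_s=\rho_s^{\theta_-}H_{\theta_-}$ and that $Q_x\ge0$. The form of the kernel of $H_{\theta_-}$ therefore yields
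\[
\alpha_x\,\rho(Q_x)+\rho(\zeta_x\partial_xQ_x)\le\rho(\zeta_xQ_x)/\theta_- .
\]
By Young's inequality, $\zeta_x\partial_xQ_x\ge-\frac12Q_x-2\zeta_x^2\,\Gamma(\partial_x^2F)$. Since $\alpha_x-\frac12\ge\frac{\alpha_x}2$, we obtain
\begin{equation}\label{eq:b}
\alpha_x\,\rho(Q_x)\le\frac2{\theta_-}\,\rho(\zeta_xQ_x)+4\,\rho\big(\zeta_x^2\,\Gamma(\partial_x^2F)\big).
\end{equation}
Insert \eqref{eq:b} in \eqref{eq:a} and sum over $x$. As $\sum_x\zeta_xQ_x=2W_2F$ and $\sum_x\zeta_x^2\,\Gamma(\partial_x^2F)\le6W_3F$, we get $\rho(W_1F)\le C\rho(W_2F+W_3F)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:two}}
Consider first $\ell(\eta)=\phi\cdot\eta$. Then $P_t\ell$ equals $(e^{tL_1}\phi)\cdot\eta$ plus a constant, and $e^{tL_1}$ has norm $e^{-\gamma t}$ on $\ell^2(\alpha)$. By the maximum principle, $\theta_-\alpha_x\le\mu(\eta_x)\le\theta_+\alpha_x$. Hence \eqref{eq:sandwich} gives
\[
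\theta_-\sum_x\alpha_x\phi_x^2\le\Var_\mu(\ell)\le\theta_+(1+2\theta_+)\sum_x\alpha_x\phi_x^2 .
\]
So $P_t$ has norm at most $Ce^{-\gamma t}$ on centered affine functions.

Put $\mathcal N(t)=\|P_t-\mu\|_2$, and let $f$ be a centered polynomial of norm $1$. Write $P_tf=\ell+g$, where $\ell$ is the orthogonal projection of $P_tf$ on affine functions. Both terms are centered, and $\|\ell\|\le\mathcal N(t)$. By Lemma \ref{lem:second}, Proposition \ref{pr:hierarchy}, Lemma \ref{lem:absorbing} and \eqref{eq:sandwich},
\[
\|g\|^2\le C\sum_{k\ge2}\rho\big(W_k(\cP^\theta_t\Lambda f)\big)\le C\,\surv_2(t)\sum_{k\ge2}\rho\big(W_k(\Lambda f)\big)\le C\,\surv_2(t).
\]
Apply $P_t$ once more to $\ell+g$. Since polynomials are dense,
\[
\mathcal N(2t)\le C\big(e^{-\gamma t}+\sqrt{\surv_2(t)}\big)\,\mathcal N(t)\le Be^{-\lambda t}\,\mathcal N(t),
\]
where $B\ge1$ depends only on $A$ and $\theta_\pm$. Given $t$, let $j\ge0$ be the least integer with $\tau=2^{-j}t\le1/\lambda$. Iterating, and using $\mathcal N(\tau)\le1$, we get $\mathcal N(t)\le B^je^{-\lambda(t-\tau)}$. As $2^j\le1+2\lambda t$, the theorem follows.\qed

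\subsection{Proof of Corollary \ref{cor:box}}
The lower bound is part of Theorem \ref{th:spectrum}. For the upper bound we estimate $\surv_2$. Choose $\kappa<\pi$ such that $\gamma'\coloneqq2\alpha(1-\cos\frac\kappa N)\ge(1-\eps/4)\gamma$ for all large $N$. The function $\phi(x)=\cos(\kappa(x_1/N-1/2))$ satisfies $\cos(\kappa/2)\le\phi\le1$ and $L_1\phi\le-\gamma'\phi$. For two particles at $x$ and $y$,
\[
L_2\big(\phi(x)\phi(y)\big)\le-2\gamma'\,\phi(x)\phi(y)+c_{xy}\,(\phi(x)-\phi(y))^2 .
\]
Let $(X_t,Y_t)$ be two labeled inclusion particles without killing. By Duhamel's formula,
\begin{equation}\label{eq:s2}
\cos^2(\kappa/2)\,\surv_2(T)\le e^{-2\gamma'T}+\frac{\pi^2}{N^2}\max_{x,y}\int_0^T\P_{x,y}[X_t\sim Y_t]\,\dd t .
\end{equation}

The pair $(X_t,Y_t)$ is a nearest-neighbor chain on a box of $\mathbb Z^{2d}$. It is reversible for the weights $\alpha(\alpha+\mathbf 1_{x=y})$, and its conductances lie in $[\alpha^3,2\alpha^3]$. Nash's inequality on boxes \cite{SC} therefore bounds its transition probabilities by $Ct^{-d}$ for $t\le N^2$. Hence they are at most $CN^{-3d/2}$ for all $t\ge N^{3/2}$. There are at most $CN^d$ adjacent pairs. So, for $T=M/\gamma$ with $M$ fixed, the last term of \eqref{eq:s2} is $O(N^{-1/2})$.

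Taking first $M$ and then $N$ large, we get $\surv_2(T)\le e^{-2\lambda T}$ with $\lambda=(1-\eps/2)\gamma$. By submultiplicativity, $\surv_2(t)\le e^{2M}e^{-2\lambda t}$ for all $t$. Theorem \ref{th:two} completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:window}}
We use the overlap argument of Pedrotti and Salez \cite{PS}. Let $\mathfrak d(s)=\|\mu_s-\mu\|_{\rm TV}$. The normalized measure $\mu_s\wedge\mu$ has density at most $(1-\mathfrak d(s))^{-1}$ with respect to both $\mu_s$ and $\mu$. By the Cauchy--Schwarz inequality, for every $g$,
\begin{equation}\label{eq:overlap}
|\mu_s(g)-\mu(g)|\le\frac{\sqrt{\Var_{\mu_s}(g)}+\sqrt{\Var_\mu(g)}}{\sqrt{1-\mathfrak d(s)}} .
\end{equation}
Take $g=P_tf$ with $0\le f\le1$. By \eqref{eq:decay}, both variances are at most $K\surv_1(t)/4$. Therefore
\[
\mathfrak d(s+t)^2\le\frac{K\,\surv_1(t)}{1-\mathfrak d(s)} .
\]
Choosing $s=t_{\rm mix}(1-\eps)$ and using \eqref{eq:tabs} gives the bound on the window.

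On a box, start from the empty configuration, so that $\theta_-=0$. Take $g=\sum_x\sin(\pi x_1/N)\,\eta_x$. Then $\mu(g)\ge cN^d$ and $\mu(g)-\mu_s(g)=e^{-\gamma s}\mu(g)$. By \eqref{eq:PI}, both variances in \eqref{eq:overlap} are at most $CN^d$. Hence $1-\mathfrak d(s)\le Ce^{2\gamma s}N^{-d}$, and
\[
t_{\rm mix}(1-\eps)\ge\frac{d\log N}{2\gamma}-O(N^2).
\]
Since the window is $O(N^2)$, cutoff follows.\qed

\section{Extensions and related models}\label{sec:ext}

\subsection{Brownian energy process}
The functional $\rho$ of Section \ref{sec:two} is integration against the steady state of the open BEP. Omit the sum over $k$ from $\cV_s$ in the proof of Theorem \ref{th:uniform}. Then $1+2\theta_-$ is replaced by $2\theta_-$, and we obtain the following statement.

\begin{corollary}
Let $\alpha_{\min}\ge1$ and $\theta_->0$. On every graph, and for all polynomials $F$, the steady state $\rho$ of the open BEP satisfies
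\[
\Var_\rho(F)\le2\theta_+\sum_x\rho\big[\zeta_x(\partial_xF)^2\big],\qquad\Var_\rho(\cP^\theta_tF)\le\frac{\theta_+}{\theta_-}\,\surv_1(t)\,\Var_\rho(F).
\]
The second inequality extends by density to $L^2(\rho)$.
\end{corollary}

\subsection{What remains open}
Theorem \ref{th:spectrum} covers all site weights, but our uniform estimates do not. The condition $\alpha_{\min}\ge1$ enters the sum of squares in Proposition \ref{pr:hierarchy} and the convexity of $U$ in Proposition \ref{pr:PI}. We do not know whether Theorem \ref{th:uniform} holds, with other constants, for small $\alpha$. Nor do we know whether $\|P_t-\mu\|_2\le Ce^{-\gamma t}$ holds on all graphs with a constant that depends only on $\theta_\pm$.

\begin{thebibliography}{99}
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.
\bibitem{BLV} F. Bonetto, M. Loss and R. Vaidyanathan. The Kac model coupled to a thermostat. arXiv:1309.2715.
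\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer. Proof of Aldous' spectral gap conjecture. \emph{J. Amer. Math. Soc.} 23 (2010), 831--851.
\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau. Aldous' spectral gap phenomena in stochastic exchange models. arXiv:2609.10450.
\bibitem{CGGR} G. Carinci, C. Giardin\`a, C. Giberti and F. Redig. Duality for stochastic models of transport. \emph{J. Stat. Phys.} 152 (2013), 657--697.
\bibitem{EN} K.-J. Engel and R. Nagel. \emph{One-parameter semigroups for linear evolution equations}. Springer, 2000.
\bibitem{Evans} J. Evans. Non-equilibrium steady states in Kac's model coupled to a thermostat. arXiv:1603.08790.
\bibitem{FRS} S. Floreani, F. Redig and F. Sau. Orthogonal polynomial duality of boundary driven particle systems and non-equilibrium correlations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 220--247.
\bibitem{GKR} C. Giardin\`a, J. Kurchan and F. Redig. Duality and exact correlations for a model of heat conduction. \emph{J. Math. Phys.} 48 (2007), 033301.
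\bibitem{Hauger} L. Hauger. Decay of entropy and information for multidimensional Kac models. arXiv:2301.09592.
\bibitem{KS1} S. Kim and F. Sau. Spectral gap of the symmetric inclusion process. arXiv:2303.16607.
\bibitem{KS2} S. Kim and F. Sau. One- and two-particle spectral gap identities for the symmetric inclusion process and related models. arXiv:2412.01489.
\bibitem{Lu} J. Lu. Log-Sobolev inequalities for boundary-driven anharmonic chains. arXiv:2607.13953.
\bibitem{MPP} G. Metafune, D. Pallara and E. Priola. Spectrum of Ornstein--Uhlenbeck operators in $L^p$ spaces with respect to invariant measures. \emph{J. Funct. Anal.} 196 (2002), 40--60.
\bibitem{PS} F. Pedrotti and J. Salez. The local product condition implies cutoff. arXiv:2607.05345.
\bibitem{Salez} J. Salez. Universality of cutoff for exclusion with reservoirs. \emph{Ann. Probab.} 51 (2023), 478--494.
\bibitem{SC} L. Saloff-Coste. Lectures on finite Markov chains. In \emph{Lecture Notes in Math.} 1665, Springer, 1997, 301--413.
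\bibitem{SS} L. J. Schulman and A. Sinclair. Mixing times and spectra of non-equilibrium symmetric exclusion processes on general graphs. arXiv:2607.22991.
\end{thebibliography}

\end{document}
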